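\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mlt}[1]{\mathrm{Mlt}(#1)}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\newcommand{\End}[1]{\mathrm{End}(#1)}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\tr}[1]{\mathrm{tr}(#1)}

\begin{document}

\title{A short proof of the spectrum theorem for affine latin rumples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y determined the orders of finite affine latin rumples, a class of quasigroups that encode involutive solutions of the Yang-Baxter equation. These orders are the integers in which every prime $p$ has exponent divisible by $p$. We give a short, self-contained proof. The examples come from the single formula $x*y=x^p+\theta y^p$ on a finite field, where $\theta^p=\theta+1$. The restriction on the order comes from a trace, with no structure theory of abelian groups or of quasigroups.

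We also solve a problem of the same authors by determining the finite abelian groups that carry an affine latin rumple, and we shorten the proof of their characterization of affine latin rumples by the displacement group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Drinfeld \cite{Dri} asked for a study of the mappings $r:X\times X\to X\times X$ that satisfy the Yang-Baxter equation
\begin{equation}\label{Eq:YB}
    (r\times 1)(1\times r)(r\times 1) = (1\times r)(r\times 1)(1\times r). \tag{YB}
\end{equation}
By a theorem of Rump \cite{Rump}, the involutive nondegenerate solutions of \eqref{Eq:YB} can be described by one binary operation on $X$. This operation obeys
\begin{equation}\label{Eq:Rump}
    (xy)(xz)=(yx)(yz), \tag{R}
\end{equation}
and both its left translations $L_x:y\mapsto xy$ and its squaring map $\sigma:x\mapsto xx$ are bijective. Such an algebra is known as a nondegenerate cycle set, or as a \emph{rumple} \cite{BKSV}. It is \emph{latin} if the right translations $R_x:y\mapsto yx$ are bijective too, so that it is a quasigroup. A quasigroup $(G,*)$ is \emph{affine over} an abelian group $(G,+)$ if
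\begin{equation}\label{Eq:Affine}
    x*y=\varphi x+\psi y+c
\end{equation}
for some $\varphi$, $\psi\in\aut{G}$ and $c\in G$.

Affine solutions of \eqref{Eq:YB} go back to Etingof, Schedler and Soloviev \cite{ESS}. The latin ones were investigated by Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y, whose main theorem \cite[Thm.~4.11]{BKSV} gives their \emph{spectrum}, that is, the set of their finite orders. Bonatto and Castelli \cite{BC} later related the simple ones to irreducible representations of the first Weyl algebra and classified those of order $p^p$.

The proof of the spectrum theorem in \cite{BKSV} runs as follows. The group $G$ is split into primary components, and these into cyclic factors. The Kepka-N\v{e}mec description of congruences of affine quasigroups \cite{KN} supplies quotient rumples. Traces on these quotients show, by an induction on the exponents, that the multiplicity of each cyclic factor is divisible by $p$. Examples are then built from a cyclic permutation matrix and a bidiagonal matrix, whose commutation relation is checked on the entries.

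We keep three ideas from that proof: the commutation relation, its trace, and the use of multiplication by $p$. We apply them directly to the order of $G$, after which the two decompositions, the congruences, the quotient rumples and the multiplicities are no longer needed. The matrices are replaced by a different construction, in which \eqref{Eq:Rump} is literally the Artin-Schreier equation $\theta^p=\theta+1$.

The paper is organized as follows. The whole proof of the spectrum theorem is in {\S}\ref{sec:spectrum} (see Theorem \ref{Th:Spectrum}). The other two sections are supplements that it does not use. In {\S}\ref{sec:groups} we solve \cite[Problem~4.12]{BKSV}, which asks for the possible groups $G$ (see Theorem \ref{Th:Groups}). In {\S}\ref{sec:dis} we give a short proof of the other principal result of \cite{BKSV} on affine latin rumples, their characterization by the displacement group (see Theorem \ref{Th:Dis}). No result of \cite{BKSV} is assumed in any proof.

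\section{Affine latin rumples and their spectrum}\label{sec:spectrum}

\subsection{The commutation relation}

We begin by repeating two calculations from \cite[Props.~3.1 and 4.1]{BKSV}. First, every quasigroup satisfying \eqref{Eq:Rump} is a latin rumple. Indeed, for a fixed element $e$, the instance $(xe)(xe)=(ex)(ee)$ of \eqref{Eq:Rump} reads $\sigma R_e=R_{ee}L_e$, so $\sigma$ is bijective.

Second, the operation \eqref{Eq:Affine} gives
\[
    (x*y)*(x*z)=(\varphi^2+\psi\varphi)x+\varphi\psi y+\psi^2z+(\varphi+\psi+1)c.
\]
The identity \eqref{Eq:Rump} says that this is symmetric in $x$ and $y$, that is, $\varphi^2+\psi\varphi=\varphi\psi$. Multiply by $\varphi\inv$ on the left and on the right, and write $[\alpha,\beta]=\alpha\beta-\beta\alpha$. We see that the quasigroup \eqref{Eq:Affine} is a latin rumple if and only if
\begin{equation}\label{Eq:Weyl}
    [\psi,\varphi\inv]=1.
\end{equation}

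\subsection{The spectrum}

For a prime $p$, let $v_p(n)$ denote the exponent of $p$ in the positive integer $n$.

\begin{lemma}\label{Lm:Trace}
Let $p$ be a prime and $G$ a finite abelian group. If $[\alpha,\beta]=1$ for some $\alpha$, $\beta\in\End{G}$, then $p$ divides $v_p(|G|)$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. The kernel $V$ and the image $pG$ of the mapping $x\mapsto px$ are preserved by $\alpha$ and $\beta$. If $V=0$ then $v_p(|G|)=0$ by Cauchy's theorem. Otherwise $V$ is a vector space over $\F_p$ of dimension $d>0$, and $|G|=p^d|pG|$. Taking traces on $V$, we get $d=\tr{\alpha\beta}-\tr{\beta\alpha}=0$ in $\F_p$. Thus $p$ divides $d$, and $p$ divides $v_p(|pG|)$ by induction.
\end{proof}

\begin{lemma}\label{Lm:Field}
Let $k$ be a positive multiple of a prime $p$. The field $\F_{p^k}$ contains an element $\theta$ with $\theta^p=\theta+1$, and the operation
\begin{equation}\label{Eq:Field}
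    x*y=x^p+\theta y^p
\end{equation}
turns $\F_{p^k}$ into an affine latin rumple.
\end{lemma}
\begin{proof}
Choose $\theta$ with $\theta^p=\theta+1$ in an algebraic closure of $\F_p$. Iterating, we get $\theta^{p^k}=\theta+k=\theta$, so $\theta\in\F_{p^k}$. As $x\mapsto x^p$ is an automorphism and $\theta\ne0$, the operation \eqref{Eq:Field} defines an affine quasigroup. Finally,
\[
    (x*y)*(x*z)=(\theta+1)\,x^{p^2}+\theta^p\,y^{p^2}+\theta^{p+1}z^{p^2}
\]
is symmetric in $x$ and $y$ by the choice of $\theta$.
\end{proof}

\begin{theorem}[Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y]\label{Th:Spectrum}
A positive integer $n$ is the order of an affine latin rumple if and only if $p$ divides $v_p(n)$ for every prime $p$.
\end{theorem}
\begin{proof}
The condition is necessary by \eqref{Eq:Weyl} and Lemma \ref{Lm:Trace}. If it holds, Lemma \ref{Lm:Field} gives an affine latin rumple of order $p^{v_p(n)}$ for every prime $p$ dividing $n$. Their direct product has order $n$, and it satisfies \eqref{Eq:Affine} and \eqref{Eq:Rump} coordinatewise. (For $n=1$ the product is the one-element rumple.)
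\end{proof}

\begin{remark}
Here is the origin of \eqref{Eq:Field}. In terms of $\tau=\psi\varphi\inv$, the relation \eqref{Eq:Weyl} becomes $\varphi\tau\varphi\inv=\tau+1$. This is the classical relation between the generators of a cyclic algebra of degree $p$ in characteristic $p$, cf. \cite[{\S}2.5]{GS}. Its standard model is an Artin-Schreier extension, with $\varphi$ a generator of the Galois group and $\tau$ the multiplication by a root. Only the application of this model to rumples is ours. We do not claim that \eqref{Eq:Field} produces new isomorphism types.
\end{remark}

\section{The underlying abelian groups}\label{sec:groups}

Taking traces over $\Z_m$ rather than over $\F_p$ yields a stronger restriction on $G$, and this restriction turns out to be the only one. For Weyl algebra modules that are free over a ring of truncated Witt vectors, the corresponding trace condition is used by Mamani-Velasco and Tikaradze \cite{MT}. Our examples are quotients of the usual representation of the Weyl algebra on polynomials. We are not aware of an earlier statement of the following criterion.

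\begin{theorem}\label{Th:Groups}
Write a finite abelian group as $G=\Z_{n_1}\times\cdots\times\Z_{n_r}$, where $n_{j+1}$ divides $n_j$ for all $j$, and put $n_{r+1}=1$. The following are equivalent:
\begin{enumerate}
\item some latin rumple is affine over $G$;
\item $[\alpha,\beta]=1$ for some $\alpha$, $\beta\in\End{G}$;
\item $n_j/n_{j+1}$ divides $j$ for every $1\le j\le r$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{Eq:Weyl}, (1) implies (2).

Assume (2), fix $j$ and let $m=n_j/n_{j+1}$. The group $n_{j+1}\Z_{n_i}/n_j\Z_{n_i}$ is cyclic of order $m$ when $i\le j$, and trivial when $i>j$. Hence $n_{j+1}G/n_jG\cong\Z_m^j$. On this quotient, $\alpha$ and $\beta$ induce $j\times j$ matrices over $\Z_m$ whose commutator is the identity matrix. Taking traces gives $j\equiv0\pmod m$, which is (3).

Assume (3), and let $I$ be the ideal of $\Z[t]$ generated by the monomials $n_{j+1}t^j$ for $0\le j\le r$. Because the $n_j$ form a divisor chain, a polynomial lies in $I$ exactly when its coefficient at $t^j$ is divisible by $n_{j+1}$ for all $0\le j<r$. We may therefore identify $G$ with the additive group of $\Z[t]/I$.

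For $1\le j\le r$, the derivative $jn_{j+1}t^{j-1}$ of $n_{j+1}t^j$ is a multiple of $n_jt^{j-1}$ by (3). By the Leibniz rule, $I$ is closed under differentiation. Differentiation and multiplication by $t$ thus induce $D$, $T\in\End{G}$ with $[D,T]=1$. Since $t^r\in I$ and $G$ is spanned by $1,t,\dots,t^{r-1}$, we have $T^r=D^r=0$. Hence $\varphi=(1+T)\inv$ and $\psi=1+D$ are automorphisms of $G$. They satisfy \eqref{Eq:Weyl}, and (1) follows.
\end{proof}

\begin{example}
For $\Z_4^2\times\Z_2^2$ the ratios $n_j/n_{j+1}$ are $1$, $2$, $1$, $2$, so this group carries an affine latin rumple. For $\Z_8^2$ they are $1$, $8$, so this group does not. Both facts were obtained by computer in \cite[{\S}4.2]{BKSV}. More generally, $\Z_m^r$ carries an affine latin rumple if and only if $m$ divides $r$.
\end{example}

\section{Affine quasigroups and the displacement group}\label{sec:dis}

For a nonempty quasigroup $X$, the \emph{multiplication group} and the \emph{displacement group} are
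\[
    \mlt{X}=\langle L_x,R_x : x\in X\rangle\qquad\text{and}\qquad
    \dis{X}=\langle L_xL_y\inv,\,L_x\inv L_y : x,y\in X\rangle.
\]
For latin rumples, the next result is \cite[Thm.~4.18]{BKSV}, where an isomorphism onto an affine rumple is verified with the help of \eqref{Eq:Rump} and the squaring map. Neither is needed if one uses the classical description of the normalizer of a regular permutation group as its holomorph. Criteria of this kind are familiar in quasigroup theory, cf. \cite{Dra}, and we claim no priority for the statement about general quasigroups.

\begin{theorem}\label{Th:Dis}
A nonempty quasigroup $X$, in particular a latin rumple, is affine if and only if $\dis{X}$ is an abelian normal subgroup of $\mlt{X}$.
\end{theorem}
\begin{proof}
In an abelian group, write $t_a$ for the mapping $z\mapsto z+a$. If $X$ is given by \eqref{Eq:Affine}, then $L_xL_y\inv=t_{\varphi(x-y)}$ and $L_x\inv L_y=t_{\psi\inv\varphi(y-x)}$, so $\dis{X}$ is the abelian group of all $t_a$. It is normal because $L_xt_aL_x\inv=t_{\psi a}$ and $R_xt_aR_x\inv=t_{\varphi a}$.

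Conversely, let $\dis{X}$ be abelian and normal in $\mlt{X}$. It is transitive, since $L_xL_e\inv(ee)=xe$ runs through $X$ as $x$ does. Being abelian, it is regular. Hence $X$ has an abelian group structure $(X,+,0)$ for which $\dis{X}=\{t_a:a\in X\}$. For every $g\in\mlt{X}$, normality provides $\gamma\in\aut{X,+}$ with $gt_a=t_{\gamma a}g$ for all $a$, and evaluation at $0$ gives $g(a)=\gamma a+g(0)$. Taking $g=R_0$ and $g=L_0$, we find $\varphi$, $\psi\in\aut{X,+}$ such that
\[
    x\cdot0=\varphi x+c\qquad\text{and}\qquad 0\cdot y=\psi y+c,
\]
where $c=0\cdot0$. As $L_xL_0\inv$ is one of the $t_a$, the difference $x\cdot y-0\cdot y$ does not depend on $y$. Its value at $y=0$ is $\varphi x$, and therefore $x\cdot y=\varphi x+\psi y+c$.
\end{proof}

\end{document}
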